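\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,bbm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{{\mathbbm k}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\dlog}{\delta\!\log}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Integration in free skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

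\begin{document}

\begin{abstract}
We solve the integration problem for cyclic gradients of noncommutative
rational functions. A tuple $(r_1,\dots,r_g)$ in the free skew field
satisfies $\sum_i[x_i,r_i]=0$ if and only if it is the cyclic gradient of a
noncommutative rational function plus a linear combination of logarithmic
derivatives of determinants. This decomposition is unique and introduces no
new poles. As applications, we compute the Hochschild and cyclic homology of
the free skew field and of every localisation of the free algebra inside it,
compare the answer with the cohomology of complements of determinantal
hypersurfaces, and describe the symplectic derivations of these rings.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

A rational function of one variable has a primitive consisting of a rational
part and finitely many logarithms. In noncommuting variables, the role of the
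derivative is played by the cyclic gradient, which expresses the differential
of the trace of a matrix evaluation. It goes back to Rota, Sagan and Stein
\cite{RSS}; see also \cite{Reu}. Voiculescu \cite{Voi00} proved that a tuple
$(r_1,\dots,r_g)$ of noncommutative polynomials is a cyclic gradient exactly
when
\begin{equation}\label{e:closed}
[x_1,r_1]+\cdots+[x_g,r_g]=0.
\end{equation}
This is a Poincar\'e lemma for the free algebra. In other forms it appears in
the computation of the cyclic homology of tensor algebras by Loday and Quillen
\cite{LQ}, and in Kontsevich's noncommutative symplectic geometry \cite{Kon}.
Mai and Speicher \cite{MS} extended Voiculescu's theorem to algebras with
suitable divergence and grading operators, and Ito \cite{Ito} to fully
matricial functions. Primitives for the full, rather than the cyclic,
derivative of a noncommutative function were constructed by Augat \cite{Aug}
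and by Kaliuzhnyi-Verbovetskyi, Stevenson and Vinnikov \cite{KSV}.

The polynomial proofs divide by the degree, and the statement fails once
inverses are allowed, as the example $x_1^{-1}$ shows. For free group algebras
the defect is known from the work of Burghelea \cite{Bur}. On the analytic
side, Pascoe \cite{Pas} introduced a tracial cohomology group that measures
the obstruction on a free domain, and studied logarithmic derivatives of
determinants under the name of principal divisors. For the free skew field,
Klep and Vol\v{c}i\v{c} \cite{KV} recently showed that an element with
identically vanishing trace is a sum of commutators. This settles the
\emph{uniqueness} of rational primitives.

To our knowledge, their \emph{existence} has remained undecided. Even if the
differential form attached to a solution of \eqref{e:closed} has a rational
primitive in each matrix size, it is not clear that these primitives are the
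traces of a single noncommutative rational function. We show that they are,
and that logarithms of determinants account for all the other solutions. The
answer has the shape suggested by the localisation sequences of Keller
\cite{Kel} and of Neeman and Ranicki \cite{NR}, but our proof is elementary and
does not use them. It relies on the factorisation theory of generic
determinants due to Helton, Klep and Vol\v{c}i\v{c} \cite{HKV}, and on two
devices from \cite[Section~3]{KV}: lifting a finite-dimensional algebra to a
tensor algebra, and reducing to power series by expanding about a matrix point.

\subsection{Notation}\label{ss:notation}
Let $\kk$ be an algebraically closed field of characteristic $0$, let
$R=\kk\langle x_1,\dots,x_g\rangle$, and let $U$ be the free skew field on the
same generators \cite[Chapter~7]{Coh}. A square matrix over $R$ is \emph{full}
precisely when it is invertible over $U$. By a \emph{localisation} of $R$ we
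mean a subalgebra $S\subseteq U$ generated by $R$ and the entries of the
inverses of some set of full matrices. Examples are $R$, the free group
algebra, the algebra of rational power series, and $U$. We write $[S,S]$ for
the linear span of the commutators in $S$, and
\[
\cZ(S)=\{r\in S^g\colon r\text{ satisfies \eqref{e:closed}}\}.
\]
Let $\cP(S)$ be a set of representatives for the stable association classes of
those irreducible matrices over $R$ that are invertible over $S$. These terms
are recalled in Section~\ref{s:prelim}.

For large $n$, a tuple $r\in U^g$ defines a rational $1$-form
\[
\omega_n(r)=\sum_{i=1}^g\tr\bigl(r_i(X)\,dX_i\bigr)
\]
on the space of $g$-tuples $X$ of $n\times n$ matrices. The \emph{cyclic
gradient} $\delta f\in U^g$ of $f\in U$, and the \emph{logarithmic derivative}
$\dlog P\in U^g$ of an invertible matrix $P$ over $U$, are determined by
\begin{equation}\label{e:delta}
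\omega_n(\delta f)=d\tr f(X),\qquad
\omega_n(\dlog P)=\frac{d\det P(X)}{\det P(X)}.
\end{equation}
For instance, if $g=2$ and $w=[x_1,x_2]^{-1}$, then
$\dlog[x_1,x_2]=([x_2,w],[w,x_1])$. In this case \eqref{e:closed} is the
Jacobi identity.

\subsection{Main results}\label{ss:results}

Our main result describes all rational solutions of \eqref{e:closed}.

\begin{mainthm}\label{thm:A}
Let $S$ be a localisation of $R$, for instance $S=U$. For $r\in S^g$, the
following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\sum_i[x_i,r_i]=0$;
\item $\omega_n(r)$ is closed for infinitely many $n$;
\item there are $f\in S$ and scalars $c_P\in\kk$, almost all zero, such that
\[
r=\delta f+\sum_{P\in\cP(S)}c_P\,\dlog P.\]
\end{enumerate}
The scalars $c_P$ are unique, and $f$ is unique modulo $\kk+[S,S]$.
\end{mainthm}

The equivalence is Theorem~\ref{t:exist} and the uniqueness is
Theorem~\ref{t:unique}. Both are proved in Section~\ref{s:int}, starting from
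results on rational series in Section~\ref{s:series}. We call the $c_P$ the
\emph{residues} of $r$. For $S=R$ the set $\cP(S)$ is empty, and one recovers
Voiculescu's theorem. For $S=U$ the uniqueness of $f$ follows from
\cite[Theorem~A(a)]{KV}.

It follows that commutative primitives in large matrix sizes always come from
a noncommutative primitive.

\begin{maincor}\label{cor:B}
Let $S$ be a localisation of $R$ and $r\in S^g$.
\begin{enumerate}[\rm (a)]
\item $r=\delta f$ for some $f\in S$ if and only if, for infinitely many $n$,
there is a rational function $F_n$ with $\omega_n(r)=dF_n$.
\item $r=\dlog u$ for some $u\in U^\times$ if and only if, for infinitely many
$n$, there is a nonzero rational function $F_n$ with $\omega_n(r)=dF_n/F_n$.
\end{enumerate}
\end{maincor}

This is Corollary~\ref{c:criteria}. Finally, Theorem~\ref{thm:A} determines
the Hochschild and cyclic homology of every localisation, both taken over $\kk$.

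\begin{mainthm}\label{thm:C}
Let $S$ be a localisation of $R$. Then $\HH_q(S)=0$ for $q\ge2$, and
\[
\HH_1(S)\cong S\big/(\kk+[S,S])\ \oplus\bigoplus_{P\in\cP(S)}\kk .
\]
Moreover, for every $q\ge1$,
\[
\HC_{2q-1}(S)\cong\bigoplus_{P\in\cP(S)}\kk,\qquad \HC_{2q}(S)\cong\kk .
\]
\end{mainthm}

In particular, $\HC_1(U)$ is Cohn's divisor group of the free algebra
\cite[Section~7.10]{Coh}, tensored with $\kk$. Theorem~\ref{thm:C} is proved
in Section~\ref{s:hom}. There we also identify $\HC_1$ with the first
cohomology of a hypersurface complement (Corollary~\ref{c:compare}), and
describe the symplectic derivations of $S$ (Corollary~\ref{c:sympl}).

\section{Preliminaries}\label{s:prelim}

A \emph{pencil} is a square matrix $L=A_0+\sum_iA_ix_i$ with scalar
coefficients $A_i$. Its value at $X\in(\kk^{n\times n})^g$ is
$L(X)=A_0\otimes I_n+\sum_iA_i\otimes X_i$.

\begin{lemma}\label{l:real}
Let $S$ be a localisation of $R$ and $f_1,\dots,f_p\in S$. There are a pencil
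$L$, invertible over $S$, and scalar vectors $b_j,c_j$ such that
$f_j=c_j^\intercal L^{-1}b_j$ for all $j$.
\end{lemma}

\begin{proof}
The elements $c^\intercal L^{-1}b$ with $L$ invertible over $S$ form a
subalgebra of $S$ containing $R$. This is seen from the pencils
\[
\begin{pmatrix}L_1&0\\0&L_2\end{pmatrix},\qquad
\begin{pmatrix}L_1&-b_1c_2^\intercal\\0&L_2\end{pmatrix},\qquad
\begin{pmatrix}1&-x_i\\0&1\end{pmatrix}.
\]
Let $A$ be a matrix over $R$ that is invertible over $S$. Higman's
linearisation \cite[Section~5.8]{Coh} gives $A\oplus I=Q_1LQ_2$, where $L$ is a
pencil and $Q_1,Q_2$ are invertible over $R$. So the subalgebra contains the
entries of $A^{-1}$, and equals $S$. A direct sum provides a common pencil for
$f_1,\dots,f_p$.
\end{proof}

We use the following standard facts about evaluations \cite{Ami,KVV,Coh}. If
$f=c^\intercal L^{-1}b$ and $L(X)$ is invertible, then
\[
f(X)=(c^\intercal\otimes I_n)L(X)^{-1}(b\otimes I_n)
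\]
depends only on $f$ and $X$. Evaluation respects sums, products and
simultaneous conjugation. If $A$ is full, then $\det A(X)$ is a nonzero
polynomial on $(\kk^{n\times n})^g$ for all large $n$; see \cite{DM} for an
explicit bound. Hence every nonzero element of $U$ is generically defined and
invertible in all large sizes. In particular,
\begin{equation}\label{e:faithful}
\omega_n(r)=0\ \text{ for infinitely many }n\quad\Longrightarrow\quad r=0.
\end{equation}

Since $U$ is the universal localisation of $R$ at the full matrices, there is
a unique derivation $\partial_i:U\to U\otimes_\kk U$ with
$\partial_ix_i=1\otimes1$ and $\partial_ix_j=0$ for $j\ne i$. Explicitly,
\begin{equation}\label{e:partial}
\partial_i(c^\intercal L^{-1}b)=
-\sum_{p,q}(A_i)_{pq}\,(c^\intercal L^{-1})_p\otimes(L^{-1}b)_q .
\end{equation}
Thus $\partial_iS\subseteq S\otimes S$ for every localisation $S$. Given
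$a,u\in S$ with $\partial_iu=\sum_lu_{il}'\otimes u_{il}''$, let
$a\,du\in S^g$ be the tuple with entries $\sum_lu_{il}''\,a\,u_{il}'$. By
\eqref{e:partial} we have $\omega_n(a\,du)=\tr(a(X)\,d(u(X)))$. Therefore the
tuples
\[
\delta f=1\,df,\qquad \dlog P=\sum_{p,q}(P^{-1})_{qp}\,dP_{pq}
\]
satisfy \eqref{e:delta}. They lie in $S^g$ when $f\in S$ and $P$ is an
invertible matrix over $S$. By \eqref{e:faithful}, $\delta$ vanishes on
$\kk+[S,S]$, and $\dlog(PQ)=\dlog P+\dlog Q$. A matrix that is invertible over
$R$ has constant determinant in each size, so its logarithmic derivative is $0$.

A full matrix is \emph{irreducible} if it is not a unit in the matrix ring
over $R$ and has no factorisation into two square non-units. Every full
non-unit is a product of irreducible matrices \cite[Proposition~3.2.9]{Coh}.
Matrices $P,P'$ are \emph{stably associated} if $P\oplus I=Q_1(P'\oplus I)Q_2$
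with $Q_1,Q_2$ invertible over $R$, where the two identity blocks may have
different sizes. If $A=P_1\cdots P_\ell$ is invertible over $S$, then so is
each factor, because
$P_j^{-1}=P_{j+1}\cdots P_\ell A^{-1}P_1\cdots P_{j-1}$. Consequently, for a
matrix $A$ over $R$,
\begin{equation}\label{e:factor}
A\text{ is invertible over }S\quad\Longrightarrow\quad
\dlog A\in\sum_{P\in\cP(S)}\Z\cdot\dlog P.
\end{equation}

We need one further result about determinants.

\begin{theorem}[{\cite[Theorem~2.9 and Corollary~2.13]{HKV}}]\label{t:hkv}
Let $P_1,\dots,P_\ell$ be irreducible matrices over $R$, no two of them stably
associated. For all large $n$, the polynomials $\det P_j(X)$ on
$(\kk^{n\times n})^g$ are irreducible, and no two of them are proportional.
\end{theorem}

\section{Rational series}\label{s:series}

In this section we prove the existence and uniqueness of primitives for
rational power series (Propositions~\ref{p:exist} and~\ref{p:unique}). In both
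cases we keep track of the simple modules that occur. This will control the
poles in Section~\ref{s:int}.

Let $R'=\kk\langle y_1,\dots,y_h\rangle$. We identify a formal series
$s=\sum_ws(w)\,w$ with the linear functional on $R'$ given by its
coefficients. A finite-dimensional representation $N$ of $R'$ has the pencil
\[
L_N=I-\sum_iN(y_i)y_i,\qquad\text{with inverse}\qquad L_N^{-1}=\sum_wN(w)\,w.
\]
Fix a finite set $\cM$ of pairwise nonisomorphic finite-dimensional simple
representations of $R'$, containing the one-dimensional representation
$y_i\mapsto0$. Let $S_\cM$ be the set of series $c^\intercal L_N^{-1}b$ such
that all composition factors of $N$ are in $\cM$. The product of
$c_1^\intercal L_{N_1}^{-1}b_1$ and $c_2^\intercal L_{N_2}^{-1}b_2$ is a
series of this form for the representation
\[
y_i\longmapsto\begin{pmatrix}N_1(y_i)&b_1c_2^\intercal N_2(y_i)\\0&N_2(y_i)\end{pmatrix}.
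\]
Hence $S_\cM$ is an algebra. It contains $R'$.

The cyclic gradient of a formal series is defined termwise. For a word
$v=y_{i_1}\cdots y_{i_\ell}$, put
\[
f^\circ(v)=\sum_{j=1}^\ell f(y_{i_j}\cdots y_{i_\ell}y_{i_1}\cdots y_{i_{j-1}}).
\]
Then the $i$th entries of $\delta f$ and $\dlog L_N$ have coefficients
\begin{equation}\label{e:coeff}
(\delta f)_i(w)=f^\circ(y_iw),\qquad (\dlog L_N)_i(w)=-\tr N(y_iw).
\end{equation}
Formulas \eqref{e:delta} hold for them as identities between power series in
the matrix entries.

Both propositions use the following construction, which is taken from the
proof of \cite[Lemma~3.1]{KV}. Let $N$ have composition factors in $\cM$, and
let $A=N(R')$. Write $A=A_0\oplus J$, where $J$ is the radical and $A_0$ is a
semisimple subalgebra. Choose $\iota\ge1$ with $J^\iota=0$, and let
\begin{equation}\label{e:T}
T=\bigoplus_{n=0}^{\iota}T_n,\qquad T_n=J^{\otimes_{A_0}n},
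\end{equation}
be the tensor algebra of $J$ over $A_0$, truncated above degree $\iota$.
Multiplication is a surjective homomorphism $\pi:T\to A$. Choose a
homomorphism $\nu:R'\to T$ with $\pi\nu=N$. The algebras $T$ and $A$ have the
same simple modules, and these pull back along $\nu$ to the composition
factors of $N$. Using the regular representation of $T$, we see that
\begin{equation}\label{e:member}
\lambda\circ\nu\in S_\cM\qquad\text{for every linear functional $\lambda$ on $T$.}
\end{equation}

The next proof exploits the grading of $T$, in the manner of Goodwillie's
homotopy invariance theorem \cite{Goo}. Dividing the coefficients of a series
by the word length destroys rationality, whereas dividing by the degree in $T$
does not.

\begin{proposition}\label{p:exist}
Let $\rho\in S_\cM^h$ satisfy $\sum_i[y_i,\rho_i]=0$. There are $f\in S_\cM$
and $c_M\in\kk$ such that
\[
\rho=\delta f+\sum_{M\in\cM}c_M\,\dlog L_M.
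\]
\end{proposition}

\begin{proof}
Let $\theta=\sum_iy_i\rho_i=\sum_i\rho_iy_i\in S_\cM$. Then
\[
\theta(y_iw)=\rho_i(w)=\theta(wy_i)
\]
for all $i$ and $w$. So $\theta$ is a trace on $R'$, that is, it vanishes on
commutators. Write $\theta=c^\intercal L_N^{-1}b$, where $N$ has composition
factors in $\cM$, and form $T,\pi,\nu$ as above. The functional
$a\mapsto c^\intercal ab$ is a trace on $A=N(R')$. Its composition $\tau$ with
$\pi$ is therefore a trace on $T$, and $\theta=\tau\circ\nu$.

Let $\tau_n$ agree with $\tau$ on $T_n$ and vanish on the other graded
components. Since $[T,T]$ is a graded subspace, every $\tau_n$ is a trace. The
trace $\tau_0$ factors through $T_0\cong A/J$, which is a product of matrix
algebras over $\kk$. Hence there are $c_M\in\kk$ with
\[
\tau_0(\nu(v))=-\sum_{M\in\cM}c_M\tr M(v)\qquad\text{for all }v\in R'.
\]

Let $e$ be the derivation of $T$ that acts on $T_n$ as multiplication by $n$.
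The trace $\sigma=\sum_{n\ge1}\tau_n/n$ satisfies $\sigma\circ e=\tau-\tau_0$.
Define
\[
f=\sum_iy_if_i,\qquad f_i(w)=\sigma\bigl(e(\nu(y_i))\,\nu(w)\bigr).
\]
Then $f\in S_\cM$ by \eqref{e:member}. For $v=y_{i_1}\cdots y_{i_\ell}$, the
Leibniz rule and the trace property of $\sigma$ give
\[
\sigma\bigl(e(\nu(v))\bigr)
=\sum_{j=1}^\ell\sigma\bigl(e(\nu(y_{i_j}))\,
\nu(y_{i_{j+1}}\cdots y_{i_\ell}y_{i_1}\cdots y_{i_{j-1}})\bigr)
=f^\circ(v).
\]
Thus $\theta(v)=f^\circ(v)-\sum_Mc_M\tr M(v)$. Taking $v=y_iw$ and comparing
with \eqref{e:coeff} completes the proof.
\end{proof}

The following is \cite[Proposition~3.3]{KV}, with the added information that
no new simple modules are needed. We follow their argument, replacing its
appeal to cyclic homology by an explicit formula.

\begin{proposition}\label{p:unique}
Let $f\in S_\cM$ satisfy $\delta f=0$. Then $f=f(1)+\sum_i[y_i,\rho_i]$ for
some $\rho_i\in S_\cM$.
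\end{proposition}

\begin{proof}
Write $f=c^\intercal L_N^{-1}b$, where $N$ has composition factors in $\cM$,
and form $A,T,\pi,\nu$. Define a bilinear form on $R'$ by setting, for words
$v$ and $w$,
\[
\beta(v,w)=\sum_{v=v'y_iv''}f(y_iv''wv').
\]
The sum runs over the positions of letters in $v$. By definition,
\begin{equation}\label{e:cocycle}
\beta(v_1v_2,w)=\beta(v_1,v_2w)+\beta(v_2,wv_1).
\end{equation}
Moreover, $\beta(v,1)=f^\circ(v)=0$. Putting $w=1$ in \eqref{e:cocycle} shows
that $\beta$ is antisymmetric. Since $\beta(v,w)$ depends on $w$ only through
$N(w)$, the same then holds for $v$. So $\beta$ descends to $A$.

By \eqref{e:cocycle}, the map $a\mapsto\beta(a,\cdot)$ is a derivation from
$A_0$ to the dual bimodule $A^*$. It is inner because $A_0$ is separable. Thus
there is $\lambda_0\in A^*$ such that
\[
\beta'(a,a')=\beta(a,a')-\lambda_0([a,a'])
\]
vanishes whenever $a\in A_0$. The form $\beta'$ is antisymmetric and satisfies
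\eqref{e:cocycle}. Hence
\begin{equation}\label{e:balanced}
\beta'(at,a')=\beta'(t,a'a),\qquad \beta'(ta,a')=\beta'(t,aa')
\qquad(a\in A_0,\ t,a'\in A).
\end{equation}

For the moment we work in the untruncated tensor algebra. For
$t=t_1\otimes\cdots\otimes t_n$ with $n\ge1$ and $t_j\in J$, put
\[
\psi_j(t)=\beta'(t_j,\ t_{j+1}\cdots t_nt_1\cdots t_{j-1}),\qquad
\Lambda(t)=-\frac1n\sum_{j=1}^nj\,\psi_j(t).
\]
Let $\Lambda=0$ on $A_0$. By \eqref{e:balanced}, the $\psi_j$ are well defined
on $J^{\otimes_{A_0}n}$, and $\psi_j(at)=\psi_j(ta)$ for $a\in A_0$. We claim
that
\begin{equation}\label{e:cobound}
\Lambda([u,v])=\beta'(\pi u,\pi v)
\end{equation}
for pure tensors $u,v$ of degrees $p,q$. If $p=0$ or $q=0$, both sides vanish.
Otherwise, iterating \eqref{e:cocycle} gives
\[
\sum_{j\le p}\psi_j(uv)=\beta'(\pi u,\pi v),\qquad
\sum_{j>p}\psi_j(uv)=\beta'(\pi v,\pi u)=-\beta'(\pi u,\pi v).
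\]
In passing from $uv$ to $vu$, the positions of the factors of $u$ increase by
$q$ and those of the factors of $v$ decrease by $p$. Therefore
\[
\Lambda(uv)-\Lambda(vu)
=\frac1{p+q}\Bigl(q\sum_{j\le p}\psi_j(uv)-p\sum_{j>p}\psi_j(uv)\Bigr)
=\beta'(\pi u,\pi v),
\]
which proves \eqref{e:cobound}. As $J^\iota=0$, the functional $\Lambda$
vanishes in degrees above $\iota$. So it descends to $T$.

Let $s=(\Lambda+\lambda_0\circ\pi)\circ\nu$. By \eqref{e:cobound},
\[
f(y_iw)=\beta(y_i,w)=s(y_iw)-s(wy_i).
\]
Define $\rho_i(w)=-s(wy_i)$. Then $\rho_i\in S_\cM$ by \eqref{e:member}. The
coefficient of $y_iw$ is $-s(wy_i)$ in $\sum_jy_j\rho_j$, and $-s(y_iw)$ in
$\sum_j\rho_jy_j$. Hence $\sum_j[y_j,\rho_j]=f-f(1)$.
\end{proof}

\section{Primitives and residues}\label{s:int}

We now prove Theorem~\ref{thm:A} (Theorems~\ref{t:exist} and~\ref{t:unique})
and Corollary~\ref{cor:B} (Corollary~\ref{c:criteria}). An element of $U$ need
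not be defined at any scalar point, so we expand it about a matrix point, as
in the proof of \cite[Theorem~3.4]{KV}. That proof returns to the original
variables through Laurent series over $U$, which gives no control over poles.
The bookkeeping of Section~\ref{s:series} allows a direct substitution instead,
and this stays within $S$.

Let $S$ be a localisation of $R$, and let $L=A_0+\sum_kA_kx_k$ be a pencil that
is invertible over $S$. Fix $X\in(\kk^{m\times m})^g$ with $L(X)$ invertible.
Let $R'$ be the free algebra on $h=gm^2$ variables $y_{kij}$, and put
$Y_k=(y_{kij})_{i,j}$. The matrix $L(X+Y)=L(X)+\sum_kA_k\otimes Y_k$ over $R'$
can be written as
\[
L(X+Y)=L(X)\,L_{N_0}
\]
for a representation $N_0$ of $R'$. Let $\cM$ consist of the composition
factors of $N_0$ and the representation $y_{kij}\mapsto0$. For
$f=c^\intercal L^{-1}b$, the $m\times m$ matrix
\[
f(X+Y)=(c^\intercal\otimes I_m)L(X+Y)^{-1}(b\otimes I_m)
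\]
then has entries in $S_\cM$. Every $s\in S_\cM$ is the Taylor series at $0$ of a
matrix-valued rational function on $(\kk^{n\times n})^h$, for each $n$. We
denote this function by $s$ as well.

Consider the homomorphism
\[
\varphi:R'\to R,\qquad y_{kij}\longmapsto(I_m)_{ij}\,x_k-(X_k)_{ij},
\]
and the affine maps $\Phi_n:(\kk^{n\times n})^g\to(\kk^{n\times n})^h$ given by
the same formula.

\begin{lemma}\label{l:subst}
If $N$ has composition factors in $\cM$, then $\varphi(L_N)$ is invertible over
$S$. The map $\varphi$ extends to a homomorphism $S_\cM\to S$ with the
following property. For $s\in S_\cM$, all large $n$ and generic
$Z\in(\kk^{n\times n})^g$, the function $s$ is regular at $\Phi_n(Z)$, and its
value there is $\varphi(s)(Z)$. Finally, for $f=c^\intercal L^{-1}b$ we have
\begin{equation}\label{e:back}
\varphi\bigl(f(X+Y)\bigr)=f\,I_m.
\end{equation}
\end{lemma}

\begin{proof}
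We have $\varphi(L(X+Y))=L\otimes I_m$. So $\varphi(L_{N_0})$ is invertible
over $S$. After a scalar change of basis it is block triangular, with diagonal
blocks $\varphi(L_M)$ for the composition factors $M$ of $N_0$. These blocks
are invertible over the skew field $U$. Their inverses are the diagonal blocks
of $\varphi(L_{N_0})^{-1}$, so they have entries in $S$. The pencil of the
representation $y_{kij}\mapsto0$ is $1$. Thus $\varphi(L_M)$ is invertible over
$S$ for every $M\in\cM$. The first claim follows by triangularising $N$.

For $s=c^\intercal L_N^{-1}b$, set $\varphi(s)=c^\intercal\varphi(L_N)^{-1}b$.
For large $n$ and generic $Z$, the matrix $L_N(\Phi_n(Z))=\varphi(L_N)(Z)$ is
invertible. This gives the stated property. An element of $U$ is determined by
its generic values in large sizes. Hence $\varphi(s)$ does not depend on
$N,b,c$, and $\varphi$ respects sums and products. Equation \eqref{e:back}
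follows from the first line of the proof.
\end{proof}

\begin{theorem}\label{t:exist}
Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem~\ref{thm:A} are equivalent.
\end{theorem}

\begin{proof}
(c)$\implies$(b) is immediate from \eqref{e:delta}.

(b)$\implies$(a) Let $u=\sum_k[x_k,r_k]$, and let $n$ be large with
$\omega_n(r)$ closed. The form $\omega_n(r)$ is invariant under simultaneous
conjugation. Its contraction with the conjugation vector field
$Z\mapsto([\xi,Z_k])_k$ is
\[
\sum_k\tr\bigl(r_k(Z)[\xi,Z_k]\bigr)=\tr\bigl(\xi\,u(Z)\bigr).
\]
By Cartan's formula for the Lie derivative, this function is constant for
every $\xi\in\kk^{n\times n}$. So $u(Z)$ is a constant matrix. It is scalar by
equivariance and has trace zero, so it vanishes. As this holds for infinitely
many $n$, we get $u=0$.

(a)$\implies$(c) By Lemma~\ref{l:real}, write $r_k=c_k^\intercal L^{-1}b_k$
with $L$ invertible over $S$. Choose $X,\cM,\varphi$ as above, and put
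\[
\rho_{kij}=r_k(X+Y)_{ji}\in S_\cM.
\]
We have
\begin{equation}\label{e:shift}
\sum_k\bigl[X_k+Y_k,\ r_k(X+Y)\bigr]=0.
\end{equation}
Indeed, when generic $n\times n$ matrices are substituted for the $y_{kij}$,
the left-hand side becomes the Taylor series at $X\otimes I_n$ of the function
$\sum_k[x_k,r_k]=0$. A formal series that vanishes on generic matrices of all
sizes is zero.

Add up the diagonal entries of \eqref{e:shift}. The terms involving the scalars
$(X_k)_{ij}$ cancel, leaving
\[
\sum_{k,i,j}[y_{kij},\rho_{kij}]=0.
\]
Proposition~\ref{p:exist} now provides $f\in S_\cM$ and $c_M\in\kk$ such that
\begin{equation}\label{e:forms}
\omega_n(\rho)=d\tr f+\sum_{M\in\cM}c_M\frac{d\det L_M}{\det L_M}
\end{equation}
on $(\kk^{n\times n})^h$, for every $n$. This is at first an identity of Taylor
series, and hence an identity of rational forms.

Let $n$ be large. By Lemma~\ref{l:subst}, all the terms of \eqref{e:forms} are
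regular at generic points of the image of $\Phi_n$, so we may pull them back.
By \eqref{e:back} we have $\varphi(\rho_{kij})=(I_m)_{ij}r_k$. Therefore
$\Phi_n^*\omega_n(\rho)=m\,\omega_n(r)$. Using \eqref{e:delta} and
\eqref{e:faithful}, we obtain
\[
m\,r=\delta\bigl(\varphi(f)\bigr)+\sum_{M\in\cM}c_M\,\dlog\varphi(L_M).
\]
Here $\varphi(f)\in S$, and the $\varphi(L_M)$ are matrices over $R$ that are
invertible over $S$. Dividing by $m$ and applying \eqref{e:factor} gives (c).
\end{proof}

The scalars $c_P$ can be read off from any large matrix size. Suppose that
$r=\delta f+\sum_{j=1}^\ell c_j\,\dlog P_j$ with distinct $P_j\in\cP(S)$, and
let $n$ be large. By Theorem~\ref{t:hkv}, the restrictions of the polynomials
$\det P_j$ to a generic affine line $\Gamma\subseteq(\kk^{n\times n})^g$ are
nonconstant, have simple zeros, and are pairwise coprime. The differential of
a rational function on $\Gamma$ has no residues. Hence
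\begin{equation}\label{e:res}
c_j=\operatorname{res}_z\bigl(\omega_n(r)|_\Gamma\bigr)
\qquad\text{for every zero }z\in\Gamma\text{ of }\det P_j.
\end{equation}

\begin{theorem}\label{t:unique}
Let $f\in S$, and suppose that $\delta f+\sum_{P\in\cP(S)}c_P\,\dlog P=0$. Then
$c_P=0$ for all $P$, and $f\in\kk+[S,S]$.
\end{theorem}

\begin{proof}
The $c_P$ vanish by \eqref{e:res}, so $\delta f=0$. Write
$f=c^\intercal L^{-1}b$ with $L$ invertible over $S$, choose $X,\cM,\varphi$ as
above, and put
\[
F=\sum_{i=1}^mf(X+Y)_{ii}\in S_\cM.
\]
On $n\times n$ matrices, $\tr F$ is a translate of the function $\tr f$ on
$mn\times mn$ matrices. For large $n$ this function is constant. Hence
$\delta F=0$, and Proposition~\ref{p:unique} shows that
$F\in\kk+[S_\cM,S_\cM]$. By \eqref{e:back} we conclude that
$mf=\varphi(F)\in\kk+[S,S]$.
\end{proof}

\begin{corollary}\label{c:criteria}
Let $r\in S^g$.
\begin{enumerate}[\rm (a)]
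\item $r\in\delta S$ if and only if $\omega_n(r)=dF_n$ with $F_n$ rational, for
infinitely many $n$.
\item $r=\dlog u$ for some $u\in U^\times$ if and only if
$\omega_n(r)=dF_n/F_n$ with $F_n\ne0$ rational, for infinitely many $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
The forward implications follow from \eqref{e:delta}. Under either of the
converse hypotheses, Theorem~\ref{t:exist} lets us write
$r=\delta f+\sum_jc_j\,\dlog P_j$ with $f\in S$ and distinct $P_j\in\cP(S)$.

(a): All $c_j$ vanish by \eqref{e:res}.

(b): By \eqref{e:res}, the $c_j$ are integers. For the large $n$ in question,
the rational function $G=F_n\prod_j(\det P_j)^{-c_j}$ satisfies
$dG/G=d\tr f$. On a generic affine line this form has no residues, so $G$ has
neither zeros nor poles there. Thus $G$ is constant, and $\delta f=0$ by
\eqref{e:faithful}. Gaussian elimination over $U$ writes each $P_j$ as a product
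of elementary matrices and a matrix $u_j\oplus I$ with $u_j\in U^\times$.
Elementary matrices have determinant one, so $\dlog P_j=\dlog u_j$. Hence
$r=\dlog\prod_ju_j^{c_j}$.
\end{proof}

\begin{remark}\label{r:poles}
Allowing additional poles produces no new gradients and no new sums of
commutators. That is, for every localisation $S$,
\[
S^g\cap\delta U=\delta S,\qquad S\cap[U,U]=[S,S].
\]
The first equality follows from Corollary~\ref{c:criteria}(a). For the second,
let $f\in S\cap[U,U]$. Then $f\in\alpha+[S,S]$ for some $\alpha\in\kk$ by
Theorem~\ref{t:unique}, and taking traces shows that $\alpha=0$.
\end{remark}

\begin{remark}\label{r:conj}
A question in free probability asks when the conjugate variables
$\xi_1,\dots,\xi_g$ of self-adjoint operators $X_1,\dots,X_g$ come from a
potential. They always satisfy $\sum_i[X_i,\xi_i]=0$
\cite[Corollary~5.12]{Voi99}, which gives a potential when the $\xi_i$ are
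polynomials in the $X_j$; see \cite[Section~1]{MS}. If conjugate variables
exist, then evaluation at $X$ embeds $U$ into the algebra of affiliated
operators \cite{MSY}. So Theorem~\ref{thm:A} also answers the question when the
$\xi_i$ are rational functions of the $X_j$. They are then the gradient of a
potential $\tr f+\sum_Pc_P\log\det P$, in the sense of \eqref{e:delta}.
\end{remark}

\section{Cyclic homology}\label{s:hom}

We translate Theorem~\ref{thm:A} into homological terms, and then give two
geometric consequences. Background on Hochschild and cyclic homology can be
found in \cite{Lod}.

Let $S$ be a localisation of $R$. Let $\Omega$ be the kernel of the
multiplication map $S\otimes S\to S$, with the universal derivation
$D:S\to\Omega$ given by $Du=u\otimes1-1\otimes u$.

\begin{lemma}\label{l:omega}
The $S$-bimodule $\Omega$ is free on $Dx_1,\dots,Dx_g$.
\end{lemma}

\begin{proof}
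The bimodule $\Omega$ is generated by $DS$. By the Leibniz rule and the formula
$D(A^{-1})=-A^{-1}(DA)A^{-1}$ for an invertible matrix $A$, it is generated by
the $Dx_i$. The derivation $(\partial_1,\dots,\partial_g):S\to(S\otimes S)^g$
induces a bimodule map $\Omega\to(S\otimes S)^g$. This map sends the $Dx_i$ to
the standard basis, so they satisfy no relations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{l:omega}, $0\to\Omega\to S\otimes S\to S\to0$ is a free bimodule
resolution. So $\HH_q(S)=0$ for $q\ge2$. Furthermore, $\HH_1(S)$ is the kernel
of the map
\[
\Omega/[S,\Omega]\longrightarrow S,\qquad a\,Du\longmapsto[a,u].
\]
The lemma identifies $\Omega/[S,\Omega]$ with $S^g$, so that the class of
$a\,Du$ becomes the tuple $a\,du$ of Section~\ref{s:prelim}. The displayed map
becomes $r\mapsto\sum_i[r_i,x_i]$. Hence $\HH_1(S)=\cZ(S)$. Connes' operator
$B:\HC_0(S)=S/[S,S]\to\HH_1(S)$ sends $f$ to the class of $Df$, so $B=\delta$.

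We have $\kk\cap[S,S]=0$, as one sees by taking traces. Theorem~\ref{thm:A}
therefore says that the sequence
\begin{equation}\label{e:exact}
0\longrightarrow\kk\longrightarrow S/[S,S]\xrightarrow{\ B\ }\HH_1(S)
\xrightarrow{\ r\mapsto(c_P)_P\ }\bigoplus_{P\in\cP(S)}\kk\longrightarrow0
\end{equation}
is exact. This gives the formula for $\HH_1(S)$. Now consider Connes' exact
sequence \cite[Theorem~2.2.1]{Lod},
\[
\cdots\to\HH_q(S)\to\HC_q(S)\to\HC_{q-2}(S)\xrightarrow{\ B\ }\HH_{q-1}(S)\to\cdots.
\]
Since $\HH_q(S)=0$ for $q\ge2$, it identifies $\HC_1(S)$ with the cokernel and
$\HC_2(S)$ with the kernel of the map $B$ in \eqref{e:exact}. It also gives
$\HC_q(S)\cong\HC_{q-2}(S)$ for $q\ge3$.
\end{proof}

When a single matrix is inverted, $\HC_1$ has a topological meaning. The next
statement is a free analogue, in degree one, of Grothendieck's comparison
theorem for algebraic de Rham cohomology; compare also \cite{Pas}.

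\begin{corollary}\label{c:compare}
Let $\kk=\C$, and let $S$ be generated by $R$ and the entries of $A^{-1}$, for
one full matrix $A$. Put $D_n=\{X\in(\C^{n\times n})^g\colon\det A(X)\ne0\}$.
For all large $n$, the map $r\mapsto\omega_n(r)$ induces an isomorphism
\[
\HC_1(S)=\cZ(S)/\delta S\longrightarrow H^1(D_n;\C).
\]
\end{corollary}

\begin{proof}
Every element of $S$ is defined on all of $D_n$. Formulas \eqref{e:delta} hold
there for $f\in S$ and $P\in\cP(S)$, by the Leibniz rule. So the map is well
defined, by Theorem~\ref{thm:A}.

Let $P_1,\dots,P_\ell\in\cP(S)$ represent the classes of the irreducible factors
of $A$. If $P\in\cP(S)$, then $\det P$ has no zeros on any $D_n$. By
Theorem~\ref{t:hkv}, $P$ is one of the $P_j$. Thus the $\dlog P_j$ give a basis
of $\HC_1(S)$. For large $n$, the polynomials $\det P_j$ define the irreducible
components of the hypersurface $\det A=0$. The logarithmic differentials of
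the equations of the components of a hypersurface in affine space form a basis
of the first cohomology of its complement. So the map takes a basis to a basis.
\end{proof}

Kontsevich \cite{Kon} identified the derivations of a free algebra that
annihilate the symplectic element with Hamiltonians, that is, with polynomials
modulo constants and commutators. Over a localisation, exactly the logarithmic
Hamiltonians have to be added.

\begin{corollary}\label{c:sympl}
Let $g=2h$, and rename the generators $p_1,\dots,p_h,q_1,\dots,q_h$. A
$\kk$-linear derivation $\theta$ of $S$ annihilates $\sum_j[p_j,q_j]$ if and
only if
\[
\bigl(\theta q_1,\dots,\theta q_h,-\theta p_1,\dots,-\theta p_h\bigr)
=\delta f+\sum_{P\in\cP(S)}c_P\,\dlog P
\]
for some $f\in S$ and scalars $c_P$, almost all zero. This gives a bijection
between such derivations and the pairs consisting of $f\in S/(\kk+[S,S])$ and a
finitely supported family $(c_P)_P$.
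\end{corollary}

\begin{proof}
By Lemma~\ref{l:omega}, a derivation of $S$ is determined by its values on the
generators, and these values are arbitrary. Moreover,
\[
\theta\Bigl(\sum_j[p_j,q_j]\Bigr)=\sum_j[p_j,\theta q_j]+\sum_j[q_j,-\theta p_j].
\]
The statement now follows from Theorem~\ref{thm:A}.
\end{proof}

\end{document}
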